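\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\FO}{{\rm FO}}
\newcommand{\Yh}{\mathcal Y^{(h)}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\qrank}{\operatorname{qrank}}

\begin{document}

\title{Limits of Trees with Bounded Height as Stone Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ne\v set\v ril and Ossona de Mendez proved that every first-order convergent sequence of colored rooted trees with bounded height has a modeling limit satisfying the Finitary Mass Transport Principle, and that every tree modeling with bounded height satisfying this principle is such a limit. We give a short self-contained proof of both statements. Once the sons of each vertex have been numbered cyclically in a suitable order, the Stone space of types is itself the limit tree. No decomposition of the sequence is needed, and no further limit object has to be built.
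\end{abstract}

\maketitle

\section{Introduction}

A sequence of finite structures is first-order convergent if, for each formula, the probability that a random tuple satisfies it tends to a limit. One would like to read all these limits from a single measurable structure, a \emph{modeling}, and to know which modelings arise. The main theorem of Ne\v set\v ril and Ossona de Mendez in \cite{NO} deals with both questions for colored rooted trees with bounded height.

Their construction has two stages. The sequence is first cut, by the comb structure theorem \cite[Section~3.3]{NO}, into countably many large pieces and a residue. A limit of the residue is then found in a universal forest, whose vertices are types with additional coordinates, and the pieces are reassembled by induction on the height. The later and more general theorems on forests \cite{NOtrees}, plane trees \cite{Gaj} and graphs with bounded tree-width \cite{GKM} also proceed by a decomposition followed by a construction over a space of types. Braunfeld, Ne\v set\v ril and Ossona de Mendez \cite{BNO} obtain modeling limits for all monadically stable classes by means of forking and Loeb measures; their statement does not include mass transport. The inverse theorem is proved in \cite{NO} by a further recursive decomposition, and it has been extended to mappings in \cite{NOmap}.

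We show that for trees with bounded height both stages can be omitted. The Stone space of types of vertices already carries a limit measure. It is also a tree, since the type of a vertex determines the type of its father. Its only defect is that it identifies too many vertices: for a sequence of growing stars it has two points. We correct this in the finite trees, by listing similar sons of each vertex from the largest subtree to the smallest and recording their positions modulo every integer. For stars, the Stone space becomes a star whose leaves are the profinite integers, with Haar measure. In general, three elementary properties of this numbering (Lemma~\ref{lem:labels}) give, respectively, the measurability of definable sets, the mass transport principle, and the convergence.

Breaking symmetry by colors, so that a space of types becomes the limit object, is an idea used for bounded degree graphs by Elek \cite{Elek} and by Hatami, Lov\'asz and Szegedy \cite{HLS}. A related inverse limit is used in \cite{CHO} for quantifier-free convergence. With unbounded degrees, finitely many colors cannot separate the neighbors of a vertex, and our contribution is to show that the cyclic numbering is an adequate substitute. For the inverse theorem we keep the rounding construction of \cite[Lemma~4.22]{NO}. We first mark the vertices with large subtrees, a device used in \cite{Gaj} for the existence problem. A single rounding then handles all formulas, with no recursive decomposition.

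No result of these papers is used below, and neither is a locality theorem. We rely only on compactness, the existence of $\omega$-saturated models, and basic measure theory.

\subsection{Main Definitions and Results}

Fix a signature $\lambda$ consisting of an adjacency relation, a unary relation marking the root, and finitely many other unary relations, which define the \emph{color} of a vertex. The \emph{depth} of a vertex is its distance from the root. We denote by $\Yh$ the class of finite or infinite colored rooted trees with height at most $h$, that is, with all depths smaller than $h$. This class is defined by a sentence. The domain of a structure $\mathbf A$ is denoted by $A$.

\begin{definition}[Modeling, Stone pairing]
A \emph{modeling} is a structure $\mathbf A$ on a standard Borel space with a probability measure $\nu$, such that for each first-order formula $\phi(x_1,\dots,x_p)$ the set $\Omega_\phi(\mathbf A)\subseteq A^p$ of its solutions is Borel. We put
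\[
\langle\phi,\mathbf A\rangle=\nu^p(\Omega_\phi(\mathbf A)).
\]
Finite structures are given the uniform measure. A sequence $(\mathbf A_n)$ is \emph{$\FO$-convergent} if $\langle\phi,\mathbf A_n\rangle$ converges for every $\phi$. A modeling $\mathbf L$ is a \emph{modeling $\FO$-limit} of the sequence if the limit is always $\langle\phi,\mathbf L\rangle$.
\end{definition}

Unused variables do not affect the pairing, so we always assume $p\geq1$.

\begin{definition}[Finitary Mass Transport Principle]
A modeling satisfies the \emph{FMTP} if
\[
a\,\nu(A)\leq b\,\nu(B)
\]
for all Borel sets $A,B$ and integers $a,b\geq0$ such that each vertex of $A$ has at least $a$ neighbors in $B$ and each vertex of $B$ has at most $b$ neighbors in $A$.
\end{definition}

The FMTP forces adjacent vertices to have the same measure. Hence a tree modeling satisfying it is \emph{weakly uniform}: all its singletons have the same measure. We shall prove the main theorem of \cite{NO}, stated there as Theorem~1.11.

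\begin{theorem}\label{thm:main}
Let $h$ be a positive integer.
\begin{enumerate}
\item Every $\FO$-convergent sequence of finite trees in $\Yh$ has a modeling $\FO$-limit in $\Yh$ that is weakly uniform and satisfies the FMTP.
\item Every modeling in $\Yh$ that satisfies the FMTP is a modeling $\FO$-limit of a sequence of finite trees in $\Yh$.
\end{enumerate}
\end{theorem}

The proof gives slightly more. In (1), the limit is a compact space on which the father map is continuous and open. In (2), the FMTP is needed only for sets definable with parameters. The consequence for graphs with bounded tree-depth is derived in Section~\ref{sec:td}.

\section{Preliminary Observations}

We write $r$ for the root of a tree and $f(v)$ for the father of $v$, with $f(r)=r$. The map $f$ is defined by one formula throughout $\Yh$, so we may use it in formulas. The \emph{ancestors} of $v$ are $v,f(v),\dots,f^{h-1}(v)=r$. The set of descendants of $v$ in $\mathbf Y$, including $v$, is denoted by $Y(v)$.

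\begin{definition}[Shape]
Let $k\geq1$. The \emph{$k$-shape} $\tau_k(v)$ of a vertex $v$ is defined by downward induction on the depth. It consists of the depth of $v$, the color of $v$ and, for each $k$-shape $\sigma$ of the next depth, the number
\[
\min\bigl(k,\ |\{u:\ u\text{ is a son of }v\text{ and }\tau_k(u)=\sigma\}|\bigr).
\]
\end{definition}

By the same induction, there are finitely many $k$-shapes, and each condition $\tau_k(x)=\sigma$ is expressed on $\Yh$ by a formula. Such truncated counts, and the back-and-forth argument below, are standard; compare \cite{Spencer} and \cite[Lemma~4.13]{NO}.

\begin{lemma}\label{lem:qe}
If $k\geq p+\qrank(\phi)$, where $\qrank$ is the quantifier rank, then $\phi(x_1,\dots,x_p)$ is equivalent on $\Yh$ to a Boolean combination of the formulas
\begin{equation}\label{eq:atoms}
\tau_k(f^i(x_l))=\sigma
\qquad\text{and}\qquad
f^i(x_l)=f^j(x_{l'})
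\qquad(0\leq i,j<h).
\end{equation}
\end{lemma}

\begin{proof}
Call two $p$-tuples $\bar v$ in $\mathbf Y$ and $\bar v'$ in $\mathbf Y'$ \emph{similar} if they satisfy the same formulas \eqref{eq:atoms}. Equivalently, $f^i(v_l)\mapsto f^i(v'_l)$ is a shape-preserving isomorphism $g$ between the subtrees $S$ and $S'$ formed by their ancestors. As there are finitely many formulas \eqref{eq:atoms}, we have to show that similar tuples agree on $\phi$. They agree on atomic formulas. By induction on $\phi$ and by symmetry, it suffices to prove that if $p<k$, then for each $v\in Y$ there is $v'\in Y'$ such that $(\bar v,v)$ and $(\bar v',v')$ are similar.

If $v\in S$, take $v'=g(v)$. Otherwise, let $u_0,u_1,\dots,u_m=v$ be the path to $v$ from its deepest ancestor in $S$. Let $d$ be the number of sons of $u_0$ in $S$ with the shape of $u_1$. Since $d\leq p<k$ and $u_1\notin S$, the vertex $g(u_0)$ has at least $d+1$ sons with this shape, and only $d$ of them are in $S'$. Let $u'_1$ be one outside $S'$. Choose successively a son $u'_{i+1}$ of $u'_i$ with the shape of $u_{i+1}$, and take $v'=u'_m$.
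\end{proof}

\section{Modeling $\FO$-limits of Colored Rooted Trees}\label{sec:limit}

\subsection{Cyclic Labels}

Let $\mathbf Y\in\Yh$ be finite and let $k\geq1$. For each vertex $v$ and each $k$-shape $\sigma$, list the sons of $v$ with shape $\sigma$ as $u_1,\dots,u_d$, so that
\[
|Y(u_1)|\geq|Y(u_2)|\geq\dots\geq|Y(u_d)|.
\]
The \emph{$k$-label} of $u_i$ is the pair $(\sigma,\ i\bmod k)$. The root receives $(\tau_k(r),0)$. Two distinct sons of the same vertex are \emph{$k$-twins} if their $k$-labels are equal.

\begin{lemma}\label{lem:labels}
The $k$-labels have the following properties.
\begin{enumerate}
\item[(a)] If a vertex has $d$ sons of a given $k$-shape, then these sons carry $\min(d,k)$ distinct $k$-labels.
\item[(b)] If a vertex has $d$ sons, then at most $1+d/k$ of them carry a given $k$-label.
\item[(c)] For independent uniformly random vertices $x$ and $y$, the probability that an ancestor of $x$ is a $k$-twin of an ancestor of $y$ is at most $2h/k$.
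\end{enumerate}
\end{lemma}

\begin{proof}
Items (a) and (b) are immediate. For (c), the twins following $u_i$ in its list are $u_{i+k},u_{i+2k},\dots$. As $|Y(u_{i+jk})|$ is at most the average of $|Y(u_m)|$ over $i+(j-1)k<m\leq i+jk$, these twins have at most $|Y|/k$ descendants in total. Given $x$, the probability that $y$ descends from a later twin of an ancestor of $x$ is thus at most $h/k$. The same holds with $x$ and $y$ exchanged.
\end{proof}

\subsection{The Stone Space as a Tree}

Let $(\mathbf Y_n)$ be an $\FO$-convergent sequence of finite trees in $\Yh$. Expand $\mathbf Y_n$ to $\mathbf Y_n^+$ by adding a unary relation for each $k$ and each $k$-label. The new signature $\lambda^+$ is countable. After passing to a diagonal subsequence, which does not change the limits of the original pairings, we may assume that $(\mathbf Y_n^+)$ is $\FO$-convergent. The sentences that hold in $\mathbf Y_n^+$ for all large $n$ then form a complete theory $T$.

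Let $L$ be the Stone space of $1$-types of $T$. Its points are the maximal sets of $\lambda^+$-formulas $\psi(x)$ consistent with $T$. It is compact and metrizable, and its clopen sets, which form a countable basis, are the sets $K(\psi)=\{t\in L:\psi\in t\}$. Put
\[
\nu(K(\psi))=\lim_{n\to\infty}\langle\psi,\mathbf Y_n^+\rangle .
\]
A Boolean identity between finitely many sets $K(\psi)$ is expressed by a sentence of $T$, so it holds between the corresponding subsets of $Y_n$ for all large $n$. Hence $\nu$ is well defined and finitely additive. By compactness it is countably additive on clopen sets, so it extends to a Borel probability measure on $L$.

Let $\mathbf U$ be an $\omega$-saturated model of $T$, that is, a model realizing all types over finite sets of parameters. Every complete theory has one \cite[Chapter~10]{Hodges}. Then $\mathbf U$ is a tree with height at most $h$, and the map $\tp:U\to L$ sending a vertex to its type is onto. The type of a vertex determines its depth, its color and the type of its father. We give $\tp(v)$ the depth and the color of $v$, and we put
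\[
f(\tp(v))=\tp(f(v)).
\]
Exactly one type has depth $0$, and $f$ lowers every other depth by one. We have thus defined a $\lambda$-structure $\mathbf L\in\Yh$ with father map $f$. \emph{This tree, with the measure $\nu$, is the limit.}

Since $\tp$ is onto, we have
\[
f^{-1}(K(\psi))=K\bigl(\psi(f(x))\bigr)
\quad\text{and}\quad
f(K(\psi))=K\bigl(\exists y\,(\psi(y)\wedge f(y)=x)\bigr).
\]
So $f$ is continuous and open, and
\begin{equation}\label{eq:image}
\nu\bigl(f(K(\psi))\bigr)
=\lim_{n\to\infty}\frac{|f(\Omega_\psi(\mathbf Y_n^+))|}{|Y_n|}
\leq\nu(K(\psi)).
\end{equation}

\begin{lemma}\label{lem:shape}
For all $k\geq 1$ and $v\in U$, the $k$-shape of $\tp(v)$ in $\mathbf L$ equals the $k$-shape of $v$ in $\mathbf U$. Consequently, $\mathbf L$ is a modeling.
\end{lemma}

\begin{proof}
First, $\tp$ maps the sons of $v$ onto the sons of $\tp(v)$. Indeed, if $\tp(u')$ is a son of $\tp(v)$, then $f(u')$ and $v$ have the same type. By saturation there is $u$ such that the pairs $(v,u)$ and $(f(u'),u')$ have the same type. Then $u$ is a son of $v$ and $\tp(u)=\tp(u')$.

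We now use downward induction on the depth. Suppose that $v$ has $d$ sons with shape $\sigma$, where $d$ may be infinite. By induction, the sons of $\tp(v)$ with shape $\sigma$ are exactly the types of these $d$ vertices, so there are at most $d$ of them. There are at least $\min(d,k)$, because Lemma~\ref{lem:labels}(a) is expressed by a sentence of $T$ and distinct labels give distinct types. The two counts therefore agree after truncation at $k$.

It follows that the vertices of $\mathbf L$ with a given shape form a clopen set. As $f$ is continuous, each formula \eqref{eq:atoms} defines a closed subset of $L^p$. By Lemma~\ref{lem:qe}, all definable sets are Borel.
\end{proof}

\subsection{Convergence of the Stone Pairings}

Choose finite sets $\Delta_1\subseteq\Delta_2\subseteq\cdots$ whose union is the set of all $\lambda^+$-formulas $\psi(x)$, such that $\Delta_m$ contains the formulas specifying the $m$-label of $f^i(x)$ for each $i<h$. For vertices of $\mathbf Y_n^+$, write $u\approx_m v$ if $u$ and $v$ satisfy the same formulas of $\Delta_m$. For points of $L$, write $s\approx_m t$ if $s\cap\Delta_m=t\cap\Delta_m$. Two distinct points of $L$ are separated by $\approx_m$ for all large $m$.

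\begin{lemma}\label{lem:limit}
The modeling $\mathbf L$ is a modeling $\FO$-limit of $(\mathbf Y_n)$.
\end{lemma}

\begin{proof}
Write a $\lambda$-formula $\phi(x_1,\dots,x_p)$ as in Lemma~\ref{lem:qe}. Let $\phi_m$ be obtained by replacing each equation $f^i(x_l)=f^j(x_{l'})$ with $f^i(x_l)\approx_m f^j(x_{l'})$. Then $\phi_m$ is a Boolean combination of formulas $\psi(x_l)$ with one free variable. Reading $\psi(x_l)$ as $t_l\in K(\psi)$, the same combination defines a set $D_m\subseteq L^p$, which is a finite disjoint union of products of clopen sets. By the definition of $\nu$,
\begin{equation}\label{eq:one}
\lim_{n\to\infty}\langle\phi_m,\mathbf Y_n^+\rangle=\nu^p(D_m).
\end{equation}
By Lemma~\ref{lem:shape}, and since the relations $\approx_m$ decrease to equality on $L$, the indicator of $D_m$ converges pointwise to that of $\Omega_\phi(\mathbf L)$. By dominated convergence,
\begin{equation}\label{eq:two}
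\lim_{m\to\infty}\nu^p(D_m)=\langle\phi,\mathbf L\rangle.
\end{equation}
Finally, suppose that $u\approx_m v$ and $u\neq v$ in $\mathbf Y_n^+$. Then $u$ and $v$ have the same depth, and their ancestors just below their deepest common ancestor are $m$-twins. So $\phi$ and $\phi_m$ can disagree on a tuple only if two of its entries have ancestors that are $m$-twins. By Lemma~\ref{lem:labels}(c), for every $n$,
\begin{equation}\label{eq:three}
|\langle\phi,\mathbf Y_n\rangle-\langle\phi_m,\mathbf Y_n^+\rangle|\leq p^2h/m.
\end{equation}
The lemma follows from \eqref{eq:one}--\eqref{eq:three} by letting $n$, and then $m$, tend to infinity.
\end{proof}

\subsection{The Finitary Mass Transport Principle}

For $X\subseteq L\setminus\{r\}$, let $d_X(t)\in\{0,1,\dots,\infty\}$ be the number of sons of $t$ in $X$. The partitions $\mathcal P_m$ of $L$ into $\approx_m$-classes are finite and clopen, they refine one another, and they separate points. Hence, as for Banach's indicatrix, $d_X$ is the increasing limit
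\begin{equation}\label{eq:deg}
d_X=\lim_{m\to\infty}\sum_{Q\in\mathcal P_m}\mathbf 1_{f(X\cap Q)}.
\end{equation}
If $X$ is open or compact, then so is each $f(X\cap Q)$, and $d_X$ is Borel.

\begin{lemma}\label{lem:deg}
Let $O,F\subseteq L\setminus\{r\}$, with $O$ open, $F$ compact and $d_F$ bounded. Then
\[
\int d_O\,{\rm d}\nu\leq\nu(O)
\qquad\text{and}\qquad
\nu(F)\leq\int d_F\,{\rm d}\nu.
\]
\end{lemma}

\begin{proof}
An open set is an increasing union of clopen sets, so \eqref{eq:image} gives $\nu(f(O\cap Q))\leq\nu(O\cap Q)$. The first inequality follows from \eqref{eq:deg} by monotone convergence.

For the second, let $b$ be an integer with $d_F\leq b$. Fix $k$, and let $Q$ range over the clopen partition of $L$ given by the $k$-labels. Write $F$ as the intersection of clopen sets $C_1\supseteq C_2\supseteq\cdots$ avoiding the root. By compactness, $f(C_j\cap Q)$ decreases to $f(F\cap Q)$. No point lies in $f(F\cap Q)$ for $b+1$ different parts $Q$. By compactness again, the same is true of the sets $f(C_j\cap Q)$ when $j$ is large.

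Fix such a $j$ and formulas defining $C_j$ and the parts $Q$. Let $C'$ and $Q'$ be the sets they define in $\mathbf Y_n^+$. For large $n$, the set $C'$ avoids the root, and no vertex lies in $f(C'\cap Q')$ for $b+1$ different parts. If $d(v)$ denotes the number of sons of $v$, then Lemma~\ref{lem:labels}(b) gives
\[
|C'|\leq\sum_Q\ \sum_{v\in f(C'\cap Q')}\Bigl(1+\frac{d(v)}{k}\Bigr)
\leq\sum_Q|f(C'\cap Q')|+\frac bk\,|Y_n|.
\]
Divide by $|Y_n|$, and let $n$, then $j$, tend to infinity. We obtain
\[
\nu(F)\leq\sum_Q\nu(f(F\cap Q))+\frac bk\leq\int d_F\,{\rm d}\nu+\frac bk ,
\]
and $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemmas~\ref{lem:shape} and~\ref{lem:limit}, it remains to check the FMTP, which implies weak uniformity. Let $A,B,a,b$ be as in its definition, and put
\[
X=(A\cap f^{-1}(B))\setminus\{r\},\qquad Z=(B\cap f^{-1}(A))\setminus\{r\}.
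\]
A neighbor is either the father or a son, so the hypotheses give
\[
a\mathbf 1_A\leq\mathbf 1_X+d_Z
\qquad\text{and}\qquad
\mathbf 1_Z+d_X\leq b\mathbf 1_B.
\]
Take an open set $O\supseteq Z$ avoiding the root and a compact set $F\subseteq X$. Both inequalities remain true with $d_O$ in place of $d_Z$ and $d_F$ in place of $d_X$. Integrating and applying Lemma~\ref{lem:deg}, we get
\[
a\,\nu(A)\leq\nu(X)+\nu(O)
\qquad\text{and}\qquad
\nu(Z)+\nu(F)\leq b\,\nu(B).
\]
A Borel probability measure on a compact metrizable space is regular \cite[Section~17]{Kechris}, so $\nu(O)$ and $\nu(F)$ can be taken arbitrarily close to $\nu(Z)$ and $\nu(X)$. Hence $a\,\nu(A)\leq\nu(X)+\nu(Z)\leq b\,\nu(B)$.
\end{proof}

\section{The Inverse Theorem}\label{sec:inverse}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\mathbf L\in\Yh$ be a modeling that satisfies the FMTP for sets definable with parameters. Such sets are Borel, being sections of definable sets. They include the singletons, so $\mathbf L$ is weakly uniform. If $L$ is finite, a constant sequence will do. We may therefore assume that all singletons have measure zero.

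\smallskip\noindent\emph{Classes.}
Fix $k\geq2$. Call a vertex $v$ \emph{heavy} if $\nu(L(v))>1/k$, and \emph{light} otherwise. The root is heavy, ancestors of heavy vertices are heavy, and there are fewer than $k$ heavy vertices at each depth. Give each heavy vertex a new color of its own, and compute $k$-shapes with these colors. Put $u$ and $v$ in the same \emph{class} if $\tau_k(f^i(u))=\tau_k(f^i(v))$ for all $i$. There are finitely many classes, they are definable with parameters, and each heavy vertex is alone in its class.

For a class $s\neq\{r\}$, the fathers of its elements lie in one class $s^-$. A son of a vertex of $s^-$ belongs to $s$ exactly when it has the shape of the elements of $s$. Hence there is $w(s)\in\{1,\dots,k\}$ such that every vertex of $s^-$ has at least $w(s)$ sons in $s$, and exactly $w(s)$ if $w(s)<k$. The FMTP, applied to $s$ and $s^-$, gives
\begin{equation}\label{eq:balance}
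\nu(s)\geq w(s)\,\nu(s^-),\qquad\text{with equality if }w(s)<k.
\end{equation}

\smallskip\noindent\emph{The finite tree.}
Let $N$ be a large integer; asymptotic notation refers to $N\to\infty$ with $k$ fixed. Put $n(\{r\})=1$ and
\[
n(s)=\begin{cases}
w(s)\,n(s^-)&\text{if }w(s)<k,\\
\max\bigl(k\,n(s^-),\lceil N\nu(s)\rceil\bigr)&\text{if }w(s)=k.
\end{cases}
\]
By \eqref{eq:balance} and induction on the depth, $n(s)=N\nu(s)+O(1)$. Form a tree $\mathbf Y\in\Yh$ by taking $n(s)$ vertices of each class $s$, with the color of $s$, and distributing them as evenly as possible as sons of the vertices of class $s^-$. Then $|Y|=N+O(1)$, and the proportion of vertices of class $s$ tends to $\nu(s)$. Each vertex of class $s^-$ has at least $w(s)$ sons of class $s$, and exactly $w(s)$ if $w(s)<k$. By downward induction, vertices of the same class have the same $k$-shape in $\mathbf Y$ and in $\mathbf L$. We call a vertex of $\mathbf Y$ heavy or light according to its class. Each heavy class has one vertex in $\mathbf Y$.

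\smallskip\noindent\emph{Light subtrees remain small.}
Let $s$ be a light class such that $s^-$ is heavy. The set $D\subseteq L$ of descendants of elements of $s$ is a union of classes, and $\nu(D)\leq w(s)/k$. Indeed, this is trivial if $w(s)=k$, and otherwise $s$ consists of $w(s)$ light vertices. In $\mathbf Y$, a vertex of class $t^-$ has at most $\lceil n(t)/n(t^-)\rceil\leq2n(t)/n(t^-)$ sons of class $t$. Multiplying along paths, we see that a vertex of class $s$ has at most
\[
\sum_{t\subseteq D}2^h\,\frac{n(t)}{n(s)}
\leq 2^h\,\frac{N\nu(D)+O(1)}{w(s)}
\leq\frac{2^hN}{k}+O(1)
\]
descendants. Every light vertex of $\mathbf Y$ descends from a vertex of such a class, so the bound holds for all light vertices.

\smallskip\noindent\emph{Comparison.}
Let $\phi(x_1,\dots,x_p)$ satisfy $p+\qrank(\phi)\leq k$. Call a $p$-tuple \emph{spread} if no two of its entries have a common light ancestor. If two entries have one, then the second descends from the light ancestor of the first that is closest to the root. So a random tuple fails to be spread with probability at most $\binom p2/k$ in $\mathbf L$, and at most $\binom p2 2^h/k+o(1)$ in $\mathbf Y$.

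In a spread tuple, the equation $f^i(x_l)=f^j(x_{l'})$ with $l\neq l'$ holds exactly when both sides are in the same heavy class. With $l=l'$, it holds exactly when both sides have the same depth. Thus the classes of the entries determine the truth values of all formulas \eqref{eq:atoms}, in the same way in $\mathbf L$ and in $\mathbf Y$. By Lemma~\ref{lem:qe}, applied with the enlarged set of colors, they also determine the truth value of $\phi$. Since the distribution of classes in $\mathbf Y$ tends to that in $\mathbf L$,
\[
|\langle\phi,\mathbf Y\rangle-\langle\phi,\mathbf L\rangle|
\leq\binom p2\frac{2^h+1}{k}+o(1),
\]
uniformly over these formulas $\phi$. Choose $N$ so that the right side is at most $p^22^h/k$ for all $p\leq k$, and let $\mathbf Y_k$ be the resulting tree with its original colors. Then $\mathbf L$ is a modeling $\FO$-limit of $(\mathbf Y_k)$.
\end{proof}

\section{Limits of Graphs with Bounded Tree-depth}\label{sec:td}

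The \emph{closure} of a rooted forest joins every vertex to its proper ancestors. A graph has \emph{tree-depth} at most $h$ if it is a spanning subgraph of the closure of a rooted forest with height at most $h$. As in \cite[Section~4.3]{NO}, we encode such subgraphs by colors. If a tree $\mathbf Y$ has additional unary relations $E_i$, one for each depth $i$, let $\mathsf I(\mathbf Y)$ be the colored graph on $Y$ in which $v$ is joined to its proper ancestor at depth $i$ exactly when $E_i(v)$ holds.

\begin{theorem}
Every $\FO$-convergent sequence of finite colored graphs with tree-depth at most $h$ has a modeling $\FO$-limit $\mathsf I(\mathbf L)$ with tree-depth at most $h$, where $\mathbf L\in\mathcal Y^{(h+1)}$ is a modeling satisfying the FMTP. If the graphs are connected, one can take $\mathbf L\in\Yh$.

Conversely, if a modeling $\mathbf L\in\Yh$ satisfies the FMTP, then $\mathsf I(\mathbf L)$ is a modeling $\FO$-limit of finite colored graphs with tree-depth at most $h$.
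\end{theorem}

\begin{proof}
Substituting the definition of adjacency turns a formula about $\mathsf I(\mathbf Y)$ into a formula about $\mathbf Y$ with the same solutions. So $\mathsf I$ preserves modelings and modeling $\FO$-limits, and the converse follows from Theorem~\ref{thm:main}(2).

For the first statement, choose for each graph $\mathbf G_n$ a forest witnessing its tree-depth. Mark its roots, and make one of them the father of the others; a connected graph has only one root. With suitable relations $E_i$, this gives a tree $\mathbf Y_n$ with $\mathsf I(\mathbf Y_n)=\mathbf G_n$. Apply Theorem~\ref{thm:main}(1) to an $\FO$-convergent subsequence of $(\mathbf Y_n)$ to obtain $\mathbf L$. Detaching the marked vertices from their fathers leaves a forest with height at most $h$ whose closure contains the encoded graph. This property is expressed by a sentence, so it passes to $\mathbf L$.
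\end{proof}

\section{Concluding Remarks}

\subsection{The Role of Parameters}

We have used the FMTP in the form that accompanies the main theorem in \cite[Section~1.1]{NO}. A variant restricted to sets definable \emph{without} parameters appears in \cite[Chapter~4]{NO}. That variant does not suffice for the inverse theorem, even for weakly uniform modelings, so the parameters in Section~\ref{sec:inverse} cannot be dropped.

\begin{example}
Let the root have two sons $u$ and $u'$. Give each of them a copy of $[0,1]$ as its set of sons, and give each vertex of depth $2$ exactly one son. Spread mass $1/2$ uniformly on the sons of $u$, and mass $1/2$ uniformly on the grandsons of $u'$. By Lemma~\ref{lem:qe}, this atomless tree $\mathbf L$ is a modeling. By symmetry, its subsets definable without parameters are unions of levels. The levels have measures $0,0,\frac12,\frac12$, which are the limiting proportions in the finite trees obtained by replacing $[0,1]$ with $n$ points. So the FMTP holds for these sets.

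Let $\phi_j(x,y)$ say that $x$ has depth $2$, that $y$ has depth $j$, and that they have the same ancestor at depth $1$. In a finite tree where each vertex of depth $2$ has exactly one son, $\phi_2$ and $\phi_3$ have equally many solutions. However, $\langle\phi_2,\mathbf L\rangle=1/4$ and $\langle\phi_3,\mathbf L\rangle=0$. Hence $\mathbf L$ is not an $\FO$-limit of finite trees.
\end{example}

\subsection{Other Sparse Classes}

The construction of Section~\ref{sec:limit} suggests the following question.

\begin{problem}
For which classes of graphs does every $\FO$-convergent sequence have a subsequence with an expansion whose Stone space of $1$-types, with its limit measure, is a modeling $\FO$-limit satisfying the FMTP? Here two types are adjacent if they have adjacent realizations.
\end{problem}

\end{document}
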